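\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\be}{\mathbf e}
\newcommand{\Law}{\operatorname{Law}}

\title{Sharp rates for nonlinear graphon mean-field systems}
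\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider diffusions on a graph whose coefficients are Lipschitz, for the quadratic Wasserstein distance, in the empirical measure of the neighbours. We find the exact worst-case rate of propagation of chaos in every dimension, for every moment exponent $q>2$ and on every unweighted graph. In dimension four the logarithm of the Fournier--Guillin bound turns out to be unnecessary. We also prove the law of large numbers under convergence in cut norm, with no assumption of continuity, density or symmetry, and we identify the optimal dependence of the error on the cut norm. The main tool is a stopping argument for Kantorovich potentials on dyadic cubes.
\end{abstract}

\section{Introduction}

\paragraph{Motivation for nonlinear interactions on graphs.}
An agent in a large network may react to the distribution of its neighbours as a whole, for instance to its spread, and not to each neighbour separately. Coppini, De Crescenzo and Pham \cite{CDP} studied this situation for $N$ diffusions in $\R^d$ whose coefficients are Lipschitz, for the distance $\Wc_2$, in the local empirical measure. They proved two theorems for dense graphs converging to a graphon. Their Law of Large Numbers (LLN) assumes that the graphon and the initial laws are piecewise continuous and that the inverse of the degree function is integrable. Their Propagation of Chaos (POC) assumes piecewise Lipschitz data and a degree function bounded from below. If the initial laws have moments of order $q>2$, and
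\[
\theta=\min\Big\{\frac12,\frac2d\Big\},\qquad \theta'=1-\frac2q,
\]
it bounds the mean square error of each particle by a multiple of
\[
M_N=\begin{cases}N^{-\theta}+N^{-\theta'},& d\ne4,\\ N^{-1/2}\log(1+N)+N^{-\theta'},& d=4,\end{cases}
\]
apart from a critical value of $q$. This is the rate of Fournier and Guillin \cite{FG} for empirical measures. It is natural to ask what the true rate is, which of the hypotheses are needed, and how the error depends on the distance from the graph to its limit.

\paragraph{Contributions of this work.}
The answers involve two functions, defined for $n\ge1$ and $0<\varepsilon\le1$ by
\begin{equation}\label{rates}
R(n)=\begin{cases}n^{-\min\{\theta,\theta'\}},&\theta\ne\theta',\\[2pt]
\big(\log(en)/n\big)^{\theta},&\theta=\theta',\end{cases}
\qquad
\omega(\varepsilon)=\begin{cases}\varepsilon,&d\le3,\\ \varepsilon\sqrt{\log(e/\varepsilon)},&d=4,\\ \varepsilon^{4/d},&d\ge5.\end{cases}
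\end{equation}
\begin{enumerate}
\item[(1)] On every unweighted graph with minimal degree $D$, the worst-case mean square error in POC is of order exactly $R(D)$ (Theorems \ref{thPOC} and \ref{thLow}). In the setting of \cite{CDP} the exact order is $R(N)$, and Lipschitz continuity can be weakened to H\"older continuity. On random graphs with edge probabilities $\rho G$ and random labels, the degree-weighted error is $O(R(N\rho))$ with no regularity of the graphon $G$ (Theorem \ref{thGraphon}).
\item[(2)] The LLN holds whenever the graphs converge in cut norm to a kernel with positive degrees and the initial laws converge. The graphs may be sparse or directed, and the kernel may be unbounded and merely measurable. For graphons, a cut distance $\varepsilon$ contributes $\omega(\varepsilon)$ to the degree-weighted error, and this is optimal (Theorems \ref{thLLN} and \ref{thCutLow}).
\end{enumerate}
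The main new ingredient concerns empirical measures. We show that
\begin{equation}\label{headline}
\E\big[\Wc_2^2(\mu_N,\mu)\big]\le CN^{-1/2}
\end{equation}
when $\mu_N$ is the empirical measure of $N$ independent samples from any law $\mu$ on $\R^4$ with a moment of order $q>4$ (Lemma \ref{lemEmp}). So (1) improves the Fournier--Guillin rate already on the complete graph. In contrast, a factor $\sqrt{\log N}$ does occur for $\Wc_1$ in its critical dimension two \cite{AKT}.

Optimality always refers here to the worst case over the admissible coefficients and initial laws. Our extremal examples have no noise. We do not claim that the rates are optimal for a given nondegenerate diffusion, or for graphs with very uneven weights.

\paragraph{Existing literature.}
For pairwise interactions, graphon limits were obtained in \cite{BCW,BCN}, and limits on general weighted graphs in \cite{JPS}. Estimates in entropy and Fisher information are in \cite{LYZ,Grass}. Two later works treat nonlinear interactions with unnormalised local measures, a model different from ours, and thereby avoid the degree conditions of \cite{CDP}. Crucianelli and Tangpi \cite{CT} allow sparse random graphs and unbounded, almost everywhere continuous graphons, with coefficients that are Lipschitz for the bounded Lipschitz distance. Bayraktar, He and Kim \cite{BHK} allow a common noise, with bounded coefficients and continuous graphons. We use the synchronous coupling of \cite{Szn} and, as in \cite{JPS,LYZ}, an auxiliary system of independent particles on the same graph.

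For $d\ne4$, the upper bound $R(N)$ for i.i.d.\ samples follows from the dyadic method of \cite{DSS,FG}; see \cite{DM} for the role of moments, and \cite{BW,CDP,PP} for extensions beyond i.i.d.\ samples. For $d=4$ that method loses a logarithm, which is also present in the explicit bounds of \cite{Fou}. We are not aware of an earlier proof of \eqref{headline} for general laws. Our proof combines the Hopf--Lax interpolation of potentials, familiar from \cite{BGL,AST}, with a Bellman function argument in the style of \cite{NTV}. Grothendieck's inequality, which we use for the cut norm, was applied to particle systems on graphs in \cite{Cop}.

\paragraph{Outline of the paper.}
Section \ref{sModel} describes the particle system and its limit. Section \ref{sW} contains the Wasserstein estimates. The LLN, the POC and their optimality are proved in Section \ref{sConv}. Two auxiliary proofs are given in the Appendix.

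\paragraph{Notations.}
We write $I=(0,1]$, $u_i=i/N$ and $I_i=(u_{i-1},u_i]$, and $\be$ is the first basis vector of $\R^d$. On $\Cc=C([0,T],\R^d)$ we set $\|x\|_t=\sup_{s\le t}|x_s|$, and $\Wc_{2,t}$ is the quadratic transport distance for this seminorm. We put $\omega(0)=0$ and $\omega(\varepsilon)=\varepsilon$ for $\varepsilon>1$. The functions $nR(n)$ and $\omega(\varepsilon)$ are nondecreasing, $R(n)$ and $\omega(\varepsilon)/\varepsilon$ are nonincreasing, and $n^{-1/2}\le R(n)\le1$. Unless stated otherwise, the positive constants $C,c$ depend only on $d,q,T$ and the constants $K,M$ below.

We use two standard facts about mixtures. For any probability measure $p$,
\begin{equation}\label{convex}
\Wc_2^2\Big(\int\alpha^vp(\mathrm dv),\int\beta^vp(\mathrm dv)\Big)\le\int\Wc_2^2(\alpha^v,\beta^v)\,p(\mathrm dv),
\end{equation}
see \cite[Theorem 4.8]{Vil}. If $F,F'\ge0$ have positive finite integrals on $I$, and the second moments of the laws $\mu^v$ are bounded by a constant $C$, then leaving the common mass in place gives
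\begin{equation}\label{TV}
\Wc_2^2\Big(\int_I\frac{F(v)}{\|F\|_1}\mu^v\dd v,\int_I\frac{F'(v)}{\|F'\|_1}\mu^v\dd v\Big)\le 4C\,\frac{\|F-F'\|_1}{\|F\|_1}.
\end{equation}

\section{Mean-field particle systems on weighted graphs}\label{sModel}

Let $(\xi_{ij})$ be an $N\times N$ matrix with nonnegative entries and positive row sums. It may depend on $N$ and need not be symmetric. Set
\[
N_i=\sum_j\xi_{ij},\qquad p_{ij}=\frac{\xi_{ij}}{N_i},\qquad n_i=\Big(\sum_jp_{ij}^2\Big)^{-1}.
\]
We call $n_i$ the effective degree of $i$. It equals $N_i$ for an unweighted graph, and it is at least $N_i$ if all weights are at most $1$. Given independent Brownian motions $W^i$, the particles solve
\begin{equation}\label{sysN}
\mathrm dX^i_t=b(X^i_t,\nu^i_t)\dd t+\sigma(X^i_t,\nu^i_t)\dd W^i_t,\qquad
\nu^i_t=\sum_jp_{ij}\delta_{X^j_t},\qquad X^i_0=\zeta^i.
\end{equation}
We omit the index $N$. The next two assumptions are in force throughout.

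\begin{Assumption}\label{aLip}
We have $|b(0,\delta_0)|+|\sigma(0,\delta_0)|\le K$ and, on $\R^d\times\Pc_2(\R^d)$,
\[
|b(x,\mu)-b(x',\mu')|+|\sigma(x,\mu)-\sigma(x',\mu')|\le K\big(|x-x'|+\Wc_2(\mu,\mu')\big).
\]
\end{Assumption}

\begin{Assumption}\label{aMom}
The $\zeta^i$ are independent of each other and of the Brownian motions. The initial laws $(\mu_0^u)_{u\in I}$ of the limit system form a Borel family. For some $q>2$, we have $\E|\zeta^i|^q\le M$ and $\int|x|^q\mu_0^u(\mathrm dx)\le M$ for all $i$ and $u$.
\end{Assumption}

System \eqref{sysN} has Lipschitz coefficients, and Gronwall's lemma gives $\max_i\E\|X^i\|_T^2\le C$. Suppose that $Z,Z'$ solve the equation with coefficients $b,\sigma$, the same Brownian motion, and adapted measure arguments $\gamma_t,\gamma'_t$. Then the inequalities of Doob and Gronwall give
\begin{equation}\label{basic}
\E\|Z-Z'\|_t^2\le C\,\E|Z_0-Z'_0|^2+C\int_0^t\E\,\Wc_2^2(\gamma_s,\gamma'_s)\dd s.
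\end{equation}

\subsection{Kernels and the cut norm}

A \emph{kernel} is an integrable Borel function $G:I^2\to[0,\infty)$ whose degree $g(u)=\int_IG(u,v)\dd v$ is positive and finite for every $u$. A \emph{graphon} is a symmetric kernel bounded by $1$. For a Borel family of laws $\mu=(\mu^v)_{v\in I}$ we put
\[
[G\mu]^u=\frac1{g(u)}\int_IG(u,v)\mu^v\dd v.
\]
The matrix $\xi$ defines the kernel $G_N=\xi_{ij}$ on $I_i\times I_j$, whose degree is $g_N=N_i/N$ on $I_i$. Multiplying $\xi$ by a constant does not change \eqref{sysN}, so a sparse graph may be divided by its edge density.

For $H\in L^1(I^2)$ let
\[
\|H\|_\square=\sup_{S,S'\subset I}\Big|\int_{S\times S'}H\Big|,\qquad
\|H\|_{\infty\to1}=\sup_{|f|\le1}\int_I\Big|\int_IH(u,v)f(v)\dd v\Big|\dd u.
\]
Then $\|H\|_\square\le\|H\|_{\infty\to1}\le4\|H\|_\square$. Grothendieck's inequality states that, for every bounded Borel map $\Phi$ from $I$ to a Euclidean space of any dimension,
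\begin{equation}\label{Groth}
\int_I\Big|\int_IH(u,v)\Phi(v)\dd v\Big|\dd u\le2\,\|H\|_{\infty\to1}\sup_v|\Phi(v)|.
\end{equation}
See \cite{AN} for the matrix form, from which \eqref{Groth} follows by approximation with simple functions.

\subsection{The limit system}

The limit system associated with a kernel $G$ is
\begin{equation}\label{sysG}
\mathrm dX^u_t=b(X^u_t,[G\mu_t]^u)\dd t+\sigma(X^u_t,[G\mu_t]^u)\dd W_t,\qquad X_0^u\sim\mu_0^u,\qquad\mu^u=\Law(X^u).
\end{equation}
We only use the laws $\mu^u$ and finitely many trajectories at a time, so no Fubini extension is required.

\begin{Proposition}\label{pWell}
There is a unique Borel family $(\mu^u)_{u\in I}$ in $\Pc_2(\Cc)$, with bounded second moments, which solves \eqref{sysG} for every $u$. It satisfies $\sup_u\E\|X^u\|_T^q\le C$.
\end{Proposition}
\begin{proof}
See Appendix \ref{appWell}.
\end{proof}

Apply the proposition to $G_N$, with initial law $\Law(\zeta^i)$ on $I_i$. The solution is constant on each $I_i$. It yields independent processes $Y^1,\dots,Y^N$ such that
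\begin{equation}\label{sysY}
\mathrm dY^i_t=b(Y^i_t,\bar\nu^i_t)\dd t+\sigma(Y^i_t,\bar\nu^i_t)\dd W^i_t,\qquad
\bar\nu^i_t=\sum_jp_{ij}\Law(Y^j_t),\qquad Y^i_0=\zeta^i.
\end{equation}

\section{Dyadic estimates of the Wasserstein distance}\label{sW}

\subsection{A deterministic inequality}

For measures $\alpha,\beta$ of the same finite mass $m$, let $\Tc(\alpha,\beta)=m\Wc_2^2(\alpha/m,\beta/m)$, with $\Tc(0,0)=0$. For arbitrary finite measures $\alpha,\beta$ on $Q_0=[0,1)^d$, put $\tau=\beta-\alpha$ and
\[
\Dc(\alpha,\beta)=\Tc(\alpha',\beta')+|\tau(Q_0)|,
\]
where $\alpha'\le\alpha$ and $\beta'\le\beta$ are obtained by scaling the heavier measure down to the mass of the lighter one.

As in \cite{DSS,FG}, measures on $\R^d$ are reduced to measures on $Q_0$ by cutting space into shells. Let $\Gamma_0=[-1,1)^d$ and $\Gamma_l=2^l\Gamma_0\setminus2^{l-1}\Gamma_0$ for $l\ge1$. Let $\alpha_l$ be the image of $\alpha|_{\Gamma_l}$ under the homothety that maps $2^l\Gamma_0$ onto $Q_0$. For $\alpha,\beta$ of equal mass on $\R^d$,
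\begin{equation}\label{shell}
\Tc(\alpha,\beta)\le C\sum_{l\ge0}4^l\,\Dc(\alpha_l,\beta_l).
\end{equation}
To see this, couple the common mass optimally inside each shell. Then couple the remainders in any way, and use $|x-y|^2\le2|x|^2+2|y|^2$.

Let $\Qc_k$ be the set of dyadic cubes of side $2^{-k}$ in $Q_0$. A cube $Q$ has volume $|Q|$ and diameter $r_Q$. Define
\[
V_F=\frac{r_F^2}{|F|}\sum_{F'\text{ child of }F}|\tau(F')|,\qquad
Z_Q=|Q|\sum_{F\supseteq Q}\frac{r_Q}{r_F}V_F,
\]
where $F$ runs over dyadic cubes. Note that $\sum_{F\supseteq Q}r_Q/r_F\le2$ and $r_Q^2|\tau(Q)|\le Z_Q$.

The usual dyadic bound for $\Wc_2^2$ is a sum over all scales. The next inequality replaces it by a sum over a single partition, and it has a negative term.

\begin{Proposition}\label{pDet}
Let $\Ac$ be a finite partition of $Q_0$ into dyadic cubes. There is a partition $\Sc$ of $Q_0$ into dyadic cubes, each containing a cube of $\Ac$, such that
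\begin{equation}\label{det}
\Dc(\alpha,\beta)\le C|\tau(Q_0)|+C\sum_{Q\in\Sc}Z_Q+C\sum_{Q\in\Ac}r_Q^2\alpha(Q)-\sum_{Q\in\Sc\setminus\Ac}r_Q^2\alpha(Q).
\end{equation}
The constant depends only on $d$.
\end{Proposition}

\begin{proof}
\emph{Step 1: An intermediate potential.}
By Kantorovich duality \cite[Theorem 5.10]{Vil}, there is a continuous function $f$ on $\overline{Q_0}$, with $\max f=0$, such that
\[
\Tc(\alpha',\beta')=\int f\dd\beta'-\int f_1\dd\alpha',\qquad f_1(y)=\max_x\{f(x)-|x-y|^2\}.
\]
Set $h(y)=\max_x\{f(x)-2|x-y|^2\}$ and $\gamma=f_1-h$. The function $h$ is Lipschitz, $f\le h\le f_1\le0$, and $h\ge-2d$. The measures $\alpha-\alpha'$ and $\beta-\beta'$ have total mass $|\tau(Q_0)|$. Hence
\begin{equation}\label{dual}
\Dc(\alpha,\beta)\le(2d+1)|\tau(Q_0)|+\int h\dd\tau-\int\gamma\dd\alpha,\qquad\gamma\ge0.
\end{equation}

For each $z$ choose a maximiser $x_z$ in the definition of $h(z)$, and put $\ell_Q=\sup_{z\in Q}|x_z-z|$. For $y,z\in Q$,
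\begin{equation}\label{lip}
h(z)-h(y)\le2|x_z-y|^2-2|x_z-z|^2\le(4\ell_Q+2r_Q)|y-z|.
\end{equation}
So the oscillation $o_Q$ of $h$ on $Q$ is at most $4r_Q\ell_Q+2r_Q^2$. Moreover,
\[
f_1(y)\ge f(x_z)-|x_z-y|^2\ge h(y)-o_Q+2|x_z-z|^2-(|x_z-z|+r_Q)^2.
\]
Letting $|x_z-z|$ tend to $\ell_Q$, we get $\gamma-o_Q\ge\ell_Q^2-10r_Q\ell_Q-5r_Q^2$ on $Q$. Call $Q$ \emph{steep} if $\ell_Q\ge11r_Q$. Then
\begin{equation}\label{steep}
\gamma\ge o_Q+r_Q^2\quad\text{on every steep cube }Q.
\end{equation}

\emph{Step 2: The stopping cubes.}
Let $\Sc$ consist of the maximal cubes among those that are steep or belong to $\Ac$. This is a partition, each of its cubes contains a cube of $\Ac$, and the cubes of $\Sc\setminus\Ac$ are steep. The parent of a cube $Q\in\Sc$ is not steep, and $\ell_{Q_0}\le r_{Q_0}$. So in all cases $\ell_Q\le22r_Q$, and \eqref{lip} gives
\begin{equation}\label{grad}
o_Q\le90r_Q^2\qquad\text{and}\qquad|\nabla h|\le90r_Q\ \text{ a.e.\ on }Q,\qquad Q\in\Sc.
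\end{equation}
Let $h_Q$ be the Lebesgue average of $h$ on $Q$. Writing $h-h_Q=(h-\inf_Qh)-(h_Q-\inf_Qh)$, we find
\[
\int_Q(h-h_Q)\dd\tau\le o_Q\beta(Q)+o_Q|\tau(Q)|\le o_Q\alpha(Q)+2o_Q|\tau(Q)|.
\]
By \eqref{steep} and \eqref{grad}, it follows that
\begin{equation}\label{fine}
\int_Q(h-h_Q)\dd\tau-\int_Q\gamma\dd\alpha\le180Z_Q+
\begin{cases}-r_Q^2\alpha(Q),&Q\in\Sc\setminus\Ac,\\ 90r_Q^2\alpha(Q),&Q\in\Sc\cap\Ac.\end{cases}
\end{equation}

\emph{Step 3: The larger scales.}
By telescoping,
\[
\sum_{Q\in\Sc}h_Q\tau(Q)=h_{Q_0}\tau(Q_0)+\sum_F\ \sum_{F'\text{ child of }F}(h_{F'}-h_F)\tau(F'),
\]
where $F$ runs over the cubes that strictly contain a cube of $\Sc$. For such $F$, the $L^1$ Poincar\'e inequality and \eqref{grad} give
\[
|h_{F'}-h_F|\le\frac{Cr_F}{|F|}\int_F|\nabla h|\dd x\le\frac{Cr_F}{|F|}\sum_{Q\in\Sc,\,Q\subset F}r_Q|Q|.
\]
Exchanging the sums over $F$ and $Q$, we obtain
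\[
\sum_{Q\in\Sc}h_Q\tau(Q)\le2d|\tau(Q_0)|+C\sum_{Q\in\Sc}Z_Q.
\]
Together with \eqref{dual} and \eqref{fine}, this proves \eqref{det}.
\end{proof}

A first consequence is a bound by a Euclidean seminorm.

\begin{Lemma}\label{lemHil}
Let $\|\tau\|_{(k)}^2=\sum_{j=0}^k2^{(d-4)j}\sum_{F\in\Qc_j}\tau(F)^2$. For all $k\ge0$,
\[
\Dc(\alpha,\beta)\le C\|\tau\|_{(k)}+C4^{-k}\alpha(Q_0).
\]
\end{Lemma}
\begin{proof}
The case $k=0$ is clear from the definition of $\Dc$. For $k\ge1$ take $\Ac=\Qc_{k-1}$ in \eqref{det}, and let $F_j(x)$ be the cube of $\Qc_j$ containing $x$. Since $\Sc$ is a partition,
\[
\sum_{Q\in\Sc}Z_Q\le2\int_{Q_0}\max_{j<k}V_{F_j(x)}\dd x
\le2\Big(\sum_{j<k}\sum_{F\in\Qc_j}|F|V_F^2\Big)^{1/2}\le C\|\tau\|_{(k)}.\qedhere
\]
\end{proof}

\subsection{Weighted empirical measures}

In dimension four, Lemma \ref{lemHil} still loses a factor $\sqrt k$. When $\alpha$ is deterministic, the negative term in \eqref{det} removes this loss.

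\begin{Proposition}\label{pFour}
Let $d=4$. Let $\alpha,\lambda$ be deterministic finite measures on $Q_0$. Let $\beta$ be a random finite measure such that $\E[\tau(Q)^2]\le\lambda(Q)$ for every dyadic cube $Q$. Then
\[
\E\,\Dc(\alpha,\beta)\le C\sqrt{\lambda(Q_0)},
\]
where $C$ is an absolute constant.
\end{Proposition}

\begin{proof}
We may assume $\lambda\ne0$. The dyadic maximal function $\lambda^*(x)=\sup_{F\ni x}\lambda(F)/|F|$ is positive, and the set $\{\lambda^*>t\}$ has volume at most $\lambda(Q_0)/t$. Put
\[
A_Q=r_Q^2\alpha(Q),\qquad B_Q=\int_Q\sqrt{\lambda^*(x)}\dd x.
\]
Then
\begin{equation}\label{Kolm}
B_{Q_0}\le\int_0^\infty\min\{1,\lambda(Q_0)s^{-2}\}\dd s=2\sqrt{\lambda(Q_0)}.
\end{equation}
In dimension four, $r_F^2=4|F|^{1/2}$ and a cube has $16$ children. So $\|V_F\|_{L^2}\le16\sqrt{\lambda(F)/|F|}$, which is at most $16\sqrt{\lambda^*(x)}$ for every $x\in F$. It follows that
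\begin{equation}\label{ZB}
\|Z_Q\|_{L^2}\le32B_Q.
\end{equation}

Fix $k$. Let $\Ac$ consist of the maximal cubes among those that satisfy $A_Q\le B_Q$ or belong to $\Qc_k$. This partition is deterministic, and
\[
\sum_{Q\in\Ac}(A_Q+\E Z_Q)\le33B_{Q_0}+4^{1-k}\alpha(Q_0).
\]
A cube $Q$ of $\Sc\setminus\Ac$ strictly contains a cube of $\Ac$, so it satisfies $A_Q>B_Q$. Its contribution to \eqref{det} is $CZ_Q-A_Q\le C^2Z_Q^2/(4A_Q)$. We bound the sum over $\Sc\setminus\Ac$ by the sum of these last terms over all cubes with $A_Q>B_Q$, so that the random partition $\Sc$ no longer appears. Taking expectations and letting $k\to\infty$, we get from \eqref{ZB}
\begin{equation}\label{pre}
\E\,\Dc(\alpha,\beta)\le C\sqrt{\lambda(Q_0)}+CB_{Q_0}+C\sum_{Q:\,A_Q>B_Q}\frac{B_Q^2}{A_Q}.
\end{equation}

It remains to bound the last sum. The function $\Psi(A,B)=AB/(A+B)$ is concave and homogeneous of degree one, hence superadditive. Over the children $Q'$ of $Q$, the $A_{Q'}$ add up to $A_Q/4$ and the $B_{Q'}$ add up to $B_Q$. Therefore
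\[
\Psi(A_Q,B_Q)-\sum_{Q'}\Psi(A_{Q'},B_{Q'})\ge\Psi(A_Q,B_Q)-\Psi(A_Q/4,B_Q)
=\frac{3A_QB_Q^2}{(A_Q+B_Q)(A_Q+4B_Q)}.
\]
The right-hand side is always nonnegative, and it is at least $\frac3{10}B_Q^2/A_Q$ when $A_Q>B_Q$. Summing over the dyadic tree gives
\[
\sum_{Q:\,A_Q>B_Q}\frac{B_Q^2}{A_Q}\le\frac{10}3\Psi(A_{Q_0},B_{Q_0})\le\frac{10}3B_{Q_0}.
\]
We conclude by \eqref{Kolm} and \eqref{pre}.
\end{proof}

The next lemma sharpens \cite[Lemma 4.1]{CDP}, and contains \eqref{headline}.

\begin{Lemma}\label{lemEmp}
Let $\chi^1,\dots,\chi^N$ be independent random variables in $\R^d$ with $\E|\chi^j|^q\le M$. Let $(p_j)$ be a probability vector and $n=1/\sum_jp_j^2$. Then
\[
\E\,\Wc_2^2\Big(\sum_jp_j\delta_{\chi^j},\sum_jp_j\Law(\chi^j)\Big)\le CR(n).
\]
\end{Lemma}
\begin{proof}
The function $R$ is the same for all $d\le4$. Embedding $\R^d$ in $\R^4$ if necessary, we may assume $d\ge4$. Let $\beta$ be the first measure and $\alpha$ the second, and let $\lambda=n\sum_jp_j^2\Law(\chi^j)$. This is a probability measure, and $\E[(\beta-\alpha)(S)^2]\le\lambda(S)/n$ for every Borel set $S$. Put $m_l=\alpha(\Gamma_l)+\lambda(\Gamma_l)$ and $a_l=2^{ql}m_l$, so that $\sum_la_l\le C$. We claim that
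\begin{equation}\label{oneshell}
\E\,\Dc(\alpha_l,\beta_l)\le C\min\{m_l,\ m_l^{1-\theta}n^{-\theta}\}.
\end{equation}
The bound $Cm_l$ holds because $\E\beta=\alpha$, and it settles the case $nm_l<1$. For $d=4$ the other bound is Proposition \ref{pFour}. For $d\ge5$, Lemma \ref{lemHil} gives the bound $C2^{(d-4)k/2}\sqrt{m_l/n}+C4^{-k}m_l$, and we take $k=\lfloor d^{-1}\log_2(nm_l)\rfloor$.

Let $L=\lfloor q^{-1}\log_2n\rfloor$. By \eqref{shell} and \eqref{oneshell},
\[
\E\,\Wc_2^2(\alpha,\beta)\le Cn^{-\theta}\sum_{l\le L}2^{ql(\theta-\theta')}a_l^{1-\theta}+C\sum_{l>L}2^{-(q-2)l}a_l.
\]
The second term is at most $Cn^{-\theta'}$. If $\theta\ne\theta'$, the first is bounded by a geometric sum and is at most $Cn^{-\min\{\theta,\theta'\}}$. If $\theta=\theta'$, H\"older's inequality bounds it by $Cn^{-\theta}(L+1)^\theta$.
\end{proof}

\subsection{Dependence on the kernel}

\begin{Lemma}\label{lemCut}
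Let $G,H$ be kernels, let $g$ be the degree of $G$, and let $(\mu^v)$ be a Borel family of laws on $\R^d$ with $q$-th moments at most $M$. Then
\[
\int_Ig(u)\,\Wc_2^2([G\mu]^u,[H\mu]^u)\dd u\le C(1+\|G\|_1)\,\omega(\|G-H\|_\square).
\]
\end{Lemma}
\begin{proof}
Let $\varepsilon=\|G-H\|_\square$, and let $h$ be the degree of $H$. The kernel $H'(u,v)=H(u,v)g(u)/h(u)$ has degree $g$, and $[H'\mu]=[H\mu]$. Since $\|H'-H\|_1=\|g-h\|_1\le4\varepsilon$, we have $\|H'-G\|_{\infty\to1}\le8\varepsilon$. The integrand in the statement equals $\Tc(\alpha^u,\beta^u)$, where
\[
\alpha^u=\int_IG(u,v)\mu^v\dd v,\qquad\beta^u=\int_IH'(u,v)\mu^v\dd v.
\]
Fix $l$ and $k$, and let $\Phi(v)$ be the vector with entries $2^{(d-4)j/2}\mu^v_l(F)$, for $j\le k$ and $F\in\Qc_j$. The mass of $\mu^v_l$ is at most $C2^{-ql}$. Hence $|\Phi(v)|\le C2^{-ql}S_k$, where $S_k^2=\sum_{j\le k}2^{(d-4)j}$. Also
\[
\|\beta^u_l-\alpha^u_l\|_{(k)}=\Big|\int_I(H'-G)(u,v)\Phi(v)\dd v\Big|.
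\]
Lemma \ref{lemHil} and \eqref{Groth} now give
\[
\int_I\Dc(\alpha^u_l,\beta^u_l)\dd u\le C2^{-ql}\big(\varepsilon S_k+4^{-k}\|G\|_1\big).
\]
We sum over $l$ by \eqref{shell}, using $q>2$. If $d\le3$ or $\varepsilon=0$, let $k\to\infty$. Otherwise take the least $k\ge0$ with $2^{dk/2}\ge1/\varepsilon$.
\end{proof}

\section{Convergence of the particle system}\label{sConv}

Let $Z^1,\dots,Z^N$ be independent processes with $\E\|Z^j\|_T^q\le C$. By \eqref{convex} and Lemma \ref{lemEmp},
\begin{equation}\label{couple}
\E\,\Wc_2^2\Big(\nu^i_t,\sum_jp_{ij}\Law(Z^j_t)\Big)\le2\sum_jp_{ij}\E|X^j_t-Z^j_t|^2+CR(n_i).
\end{equation}
We take $Z=Y$, the solution of \eqref{sysY}. By \eqref{basic}, the errors $a^i_t=\E\|X^i-Y^i\|_t^2$ satisfy
\begin{equation}\label{gronA}
a^i_t\le CR(n_i)+C\int_0^t\sum_jp_{ij}a^j_s\dd s.
\end{equation}

\subsection{Law of large numbers}

Let $G$ be a kernel and let $(\mu^u)$ solve \eqref{sysG}. For $u\in I_i$ define $n_N(u)=n_i$ and
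\begin{align*}
\eta_N(u)&=\Wc_2^2(\Law(\zeta^i),\mu_0^u),\\
\Ec_N(u)&=\Wc_{2,T}^2(\Law(X^i),\mu^u)+\int_0^T\E\,\Wc_2^2(\nu^i_t,[G\mu_t]^u)\dd t.
\end{align*}

\begin{Theorem}\label{thLLN}
\begin{enumerate}
\item[(i)] If $\|G_N-G\|_\square\to0$ and $\eta_N\to0$ in Lebesgue measure, then $\int_I\Ec_N(u)\dd u\to0$.
\item[(ii)] Let $\Lambda\ge1$ be such that $\|G\|_1\le\Lambda$ and $\int_IG(u,v)\dd u\le\Lambda g(v)$ for a.e.\ $v$. (Every graphon satisfies this with $\Lambda=1$.) Then, for every $N$,
\begin{equation}\label{quant}
\int_Ig\,\Ec_N\dd u\le C_\Lambda\Big(\int_Ig\,\eta_N\dd u+\int_Ig\,R(n_N)\dd u+\omega(\|G_N-G\|_\square)\Big),
\end{equation}
where $C_\Lambda$ may also depend on $\Lambda$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $\varepsilon_N=\|G_N-G\|_{\infty\to1}$, so that $\|g_N-g\|_1\le\varepsilon_N$. Let $P_N$ be the Markov operator $P_Nf(u)=g_N(u)^{-1}\int_IG_N(u,v)f(v)\dd v$.

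\emph{Step 1: A pointwise bound.}
For $u\in I_i$ set $a'_t(u)=\Wc_{2,t}^2(\Law(Y^i),\mu^u)$ and
\[
\Delta_N(u)=\int_0^T\Wc_2^2([G_N\mu_t]^u,[G\mu_t]^u)\dd t.
\]
By \eqref{convex},
\begin{equation}\label{detpart}
\Wc_2^2(\bar\nu^i_t,[G\mu_t]^u)\le2P_Na'_t(u)+2\Wc_2^2([G_N\mu_t]^u,[G\mu_t]^u).
\end{equation}
Let $e_t(u)=a^i_t+a'_t(u)$ and $f_N=\eta_N+R(n_N)+\Delta_N$. Both are bounded by $C$. Apply \eqref{basic} to $Y^i$ and $X^u$, with an optimal coupling of the initial laws. Together with \eqref{couple}, \eqref{gronA} and \eqref{detpart}, this gives
\[
e_t\le Cf_N+C\int_0^tP_Ne_s\dd s,\qquad\Ec_N\le Cf_N+C\int_0^TP_Ne_s\dd s.
\]
Iterating, we obtain
\begin{equation}\label{series}
\Ec_N\le C\sum_{k\ge0}\frac{(CT)^k}{k!}P_N^kf_N.
\end{equation}
By Lemma \ref{lemCut} and Proposition \ref{pWell},
\begin{equation}\label{Delta}
\int_Ig\,\Delta_N\dd u\le C(1+\|G\|_1)\,\omega(\|G_N-G\|_\square).
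\end{equation}

\emph{Step 2: Proof of (ii).}
Let $g^*(v)=\int_IG(u,v)\dd u$. For every bounded $f\ge0$,
\begin{equation}\label{transfer}
\int_Ig\,P_Nf\dd u\le\int_{I^2}G_N(u,v)f(v)\dd u\dd v+\varepsilon_N\|f\|_\infty
\le\int_Ig^*f\dd v+2\varepsilon_N\|f\|_\infty.
\end{equation}
If $g^*\le\Lambda g$, induction gives $\int gP_N^kf_N\le\Lambda^k(\int gf_N+Ck\varepsilon_N)$. Inserting this and \eqref{Delta} into \eqref{series} proves \eqref{quant}.

\emph{Step 3: Convergence in cut norm forces the effective degrees to diverge.}
Apply \eqref{Groth} to $G_N-G$, with $\Phi(v)$ equal to the $j$-th basis vector of $\R^N$ for $v\in I_j$. The vector $\int G_N(u,v)\Phi(v)\dd v$ has norm $g_N(u)n_N(u)^{-1/2}$. The vector $\int G(u,v)\Phi(v)\dd v$ has nonnegative entries with sum $g(u)$. Hence
\[
\int_Ig\,n_N^{-1/2}\dd u\le3\varepsilon_N+\int_I\Big(g(u)\max_j\int_{I_j}G(u,v)\dd v\Big)^{1/2}\dd u.
\]
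The last integrand is at most $g(u)$, and it tends to $0$ because $G(u,\cdot)$ is integrable. Since $g>0$, it follows that $n_N\to\infty$ in measure when $\varepsilon_N\to0$.

\emph{Step 4: Proof of (i).}
By Step 3 and \eqref{Delta}, $f_N\to0$ in measure. As $g^*$ is integrable and $g>0$, inequality \eqref{transfer} shows that applying $P_N$ to a uniformly bounded nonnegative sequence preserves convergence to $0$ in measure. So $P_N^kf_N\to0$ in measure for each $k$. Dominated convergence in \eqref{series} ends the proof.
\end{proof}

\begin{Remark}
Part (i) contains \cite[Theorem 4.1]{CDP}. Indeed, suppose that $G$ and $\mu_0$ are piecewise continuous as in that theorem, and that $\zeta^i\sim\mu_0^{u_i}$. Then $\eta_N\to0$ a.e. By \eqref{TV}, also $\sup_t\Wc_2([G\mu_t]^u,[G\mu_t]^{\lceil Nu\rceil/N})\to0$ for a.e.\ $u$. If $X^{u_i}$ is driven by $(\zeta^i,W^i)$, then (i) and \eqref{basic} give $N^{-1}\sum_i\E\|X^i-X^{u_i}\|_T^2\to0$. The integrability of $1/g$ is not used, so graphons such as $uv$ are covered.
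\end{Remark}

\begin{Remark}
In part (i), the moments of order $q$ can be replaced by uniform square integrability of all the initial laws. Project the initial conditions on the ball of radius $r$, which does not increase $\eta_N$. By \eqref{convex}, \eqref{basic} and Gronwall's lemma, this changes both systems by a mean square error that tends to $0$ as $r\to\infty$, uniformly in $N$, $i$ and $u$.
\end{Remark}

\subsection{Propagation of chaos}

The first statement holds on any finite graph and involves no limit kernel.

\begin{Theorem}\label{thPOC}
For every matrix $\xi$,
\[
\max_i\E\|X^i-Y^i\|_T^2\le CR\big(\min_in_i\big).
\]
If $\xi$ is symmetric, then also $\sum_iN_i\,\E\|X^i-Y^i\|_T^2\le C\sum_iN_iR(n_i)$.
\end{Theorem}
\begin{proof}
For the first bound, take the maximum over $i$ in \eqref{gronA} and apply Gronwall's lemma. For the second, multiply \eqref{gronA} by $N_i$, sum over $i$ using $\sum_iN_ip_{ij}=N_j$, and apply Gronwall's lemma.
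\end{proof}

We now compare the particles with the limit system. Part (i) below strengthens \cite[Theorem 4.2]{CDP}. Part (ii) concerns random graphs with diverging degrees, an extension suggested in the introduction of \cite{CDP}.

\begin{Theorem}\label{thGraphon}
Let $G$ be a kernel bounded by $1$.
\begin{enumerate}
\item[(i)] Assume that $g\ge g_0>0$. Assume that $I$ has a partition into finitely many intervals such that
\[
|G(u,v)-G(u',v')|\le L(|u-u'|+|v-v'|)^{1/2},\qquad\Wc_2^2(\mu_0^u,\mu_0^{u'})\le L|u-u'|^{1/2}
\]
whenever $u,u'$ lie in a common interval and $v,v'$ lie in a common interval. Let $\xi_{ij}=G(u_i,u_j)$ and $\zeta^i\sim\mu_0^{u_i}$, and let $X^{u_i}$ solve \eqref{sysG} with data $(\zeta^i,W^i)$. Then
\[
\max_i\E\|X^i-X^{u_i}\|_T^2\le CR(N),
\]
where $C$ also depends on $g_0$, $L$ and the number of intervals.
\item[(ii)] Let $G$ be any graphon, let $1/N\le\rho\le1$, and let $U_1,\dots,U_N$ be independent and uniform on $I$. Given these labels, draw independently $\zeta^i\sim\mu_0^{U_i}$ and $\xi_{ij}=\xi_{ji}\sim\mathrm{Bernoulli}(\rho G(U_i,U_j))$ for $i<j$, and put $\xi_{ii}=1$. All these variables are independent of the Brownian motions. Let $\bar X^i$ solve \eqref{sysG} with label $U_i$ and data $(\zeta^i,W^i)$. Then, for every $i$,
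\[
\E\big[g(U_i)\|X^i-\bar X^i\|_T^2\big]\le CR(N\rho).
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Write $\bar v=u_j$ for $v\in I_j$. Call $v$ regular if $v$ and $\bar v$ lie in the same interval of the partition. The other points form a set of measure at most $C/N$. Hence, for every $u$,
\begin{equation}\label{riemann}
\int_I|G(u,v)-G(u,\bar v)|\dd v\le CN^{-1/2}.
\end{equation}
Since the errors are bounded, we may take $N$ large, and then $n_i\ge N_i\ge g_0N/2$. If $v$ is regular, then $\|G(v,\cdot)-G(\bar v,\cdot)\|_1\le CN^{-1/2}$. So \eqref{TV} and \eqref{basic} give $\Wc_{2,T}^2(\mu^v,\mu^{\bar v})\le CN^{-1/2}$. Therefore
\[
\int_I\Wc_{2,T}^2(\mu^v,\mu^{\bar v})\dd v\le CN^{-1/2}.
\]
The probability density $\pi_i(v)=NG(u_i,\bar v)/N_i$ is at most $2/g_0$, and $\sum_jp_{ij}\mu_t^{u_j}=\int\pi_i(v)\mu_t^{\bar v}\dd v$. We compare this measure with $\int\pi_i(v)\mu_t^v\dd v$ by \eqref{convex}, and the latter with $[G\mu_t]^{u_i}$ by \eqref{TV} and \eqref{riemann}. This gives
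\[
\Wc_2^2\Big(\sum_jp_{ij}\mu_t^{u_j},[G\mu_t]^{u_i}\Big)\le CN^{-1/2}\le CR(N).
\]
Now use \eqref{couple} with $Z^j=X^{u_j}$, and conclude by \eqref{basic} and Gronwall's lemma.

(ii) Let $\mathcal H$ be the $\sigma$-field generated by the labels and the graph. Put
\[
e^i=\E\big[\|X^i-\bar X^i\|_T^2\,\big|\,\mathcal H\big]\le C,\qquad
J_i=\int_0^T\Wc_2^2\Big(\sum_jp_{ij}\delta_{\bar X^j_t},[G\mu_t]^{U_i}\Big)\dd t.
\]
Conditionally on $\mathcal H$, inequality \eqref{gronA} holds with $\bar X$ in place of $Y$ and $\E[J_i\,|\,\mathcal H]$ in place of $R(n_i)$. Summing against $N_i$ as in Theorem \ref{thPOC} and using exchangeability, we get $\E[N_1e^1]\le C\,\E[N_1J_1]$.

Now condition on $U_1$ and $(\xi_{1j})_j$ only. The labels of the $N_1-1$ neighbours $j\ne1$ are then i.i.d.\ with density $G(U_1,\cdot)/g(U_1)$. Since $\bar X^j$ depends only on $(U_j,\zeta^j,W^j)$, their positions $\bar X^j_t$ are i.i.d.\ with law $[G\mu_t]^{U_1}$. By \eqref{convex} and Lemma \ref{lemEmp}, the conditional expectation of $N_1J_1$ is at most $C+CN_1R(N_1)$, where the constant term accounts for the loop at $1$. By the monotonicity of $R(n)$ and $nR(n)$, we have $1\le N_1R(N_1)\le(N_1+N\rho)R(N\rho)$. Thus
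\[
\E[N_1e^1]\le CN\rho\,R(N\rho).
\]
Given $U_1$, the variable $N_1-1$ is binomial with parameters $N-1$ and $\rho g(U_1)$. So $\E|N_1-N\rho g(U_1)|\le2\sqrt{N\rho}$, and
\[
N\rho\,\E[g(U_1)e^1]\le\E[N_1e^1]+C\sqrt{N\rho}\le CN\rho\,R(N\rho).\qedhere
\]
\end{proof}

\subsection{Optimality of the rates}

The lower bound for POC holds for the law of a single particle at time $T$, so it cannot be avoided by changing the coupling. In the next two statements the constants may depend on $\Lambda$.

\begin{Lemma}\label{lemLow}
Let $\Lambda\ge1$. For every integer $D\ge1$ there is a law $\mu_0$ on $\R^d$, with $q$-th moment at most $M$, with the following property. If $\chi^1,\dots,\chi^D$ are i.i.d.\ with law $\mu_0$ and $(p_j)_{j\le D}$ is a probability vector with $p_j\le\Lambda/D$, then
\[
\E\,\Wc_2\Big(\sum_jp_j\delta_{\chi^j},\mu_0\Big)\ge c\sqrt{R(D)}.
\]
\end{Lemma}
\begin{proof}
See Appendix \ref{appLow}.
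\end{proof}

\begin{Theorem}\label{thLow}
Suppose that $p_{ij}\le\Lambda/D$ for all $i,j$, and that row $i_0$ has at most $D$ nonzero entries. There are coefficients satisfying Assumption \ref{aLip}, and i.i.d.\ initial conditions satisfying Assumption \ref{aMom}, such that
\[
\Wc_2^2\big(\Law(X^{i_0}_T),\Law(Y^{i_0}_T)\big)\ge cR(D).
\]
\end{Theorem}
\begin{proof}
Take $\zeta^i\sim\mu_0$ from Lemma \ref{lemLow}, $\sigma=0$, and $b(x,\mu)=\kappa\Wc_2(\mu,\mu_0)\be$. Assumption \ref{aLip} holds for small $\kappa>0$. We have $Y^i_t=\zeta^i$ and
\[
X^i_t=\zeta^i+z^i_t\be,\qquad z^i_t=\kappa\int_0^t\Wc_2(\nu^i_s,\mu_0)\dd s.
\]
Let $A=\max_j\|z^j_T\|_{L^2}$. Each $z^j$ is nondecreasing, so $\|\Wc_2(\nu^i_s,\nu^i_0)\|_{L^2}\le A$ by \eqref{convex}. Since $n_i\ge D/\Lambda$, Lemma \ref{lemEmp} gives $\|\Wc_2(\nu^i_0,\mu_0)\|_{L^2}\le C_1\sqrt{R(D)}$ for all $i$. Hence $A\le\kappa T(C_1\sqrt{R(D)}+A)$, and $A\le2\kappa TC_1\sqrt{R(D)}$ if $\kappa T\le1/2$. With $c_1$ the constant of Lemma \ref{lemLow},
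\[
\E z^{i_0}_T\ge\kappa T\big(\E\,\Wc_2(\nu^{i_0}_0,\mu_0)-A\big)\ge\kappa T(c_1-2\kappa TC_1)\sqrt{R(D)}.
\]
Fix $\kappa$ so small that $2\kappa TC_1\le c_1/2$. The distance $\Wc_2$ between two laws is at least the distance between their means, which here is $\E z^{i_0}_T$.
\end{proof}

\begin{Remark}
For an unweighted graph, take $\Lambda=1$ and $D$ equal to the minimal degree. Theorems \ref{thPOC} and \ref{thLow} then match up to constants that do not depend on the graph. In the setting of Theorem \ref{thGraphon}(i), for large $N$, take $D=N$, $\Lambda=2/g_0$ and $\mu_0^u=\mu_0$. Then $X^{u_i}=Y^i$ in the example, so $R(N)$ is the exact worst-case rate for each admissible $G$. In particular a logarithm is unavoidable when $\theta=\theta'$, that is, at $q=4$ for $d\le4$ and at $q=2d/(d-2)$ for $d\ge5$.
\end{Remark}

Finally we show that $\omega$ is optimal. In particular, in dimension four the logarithm can be removed from the sampling error but not from the dependence on the cut norm.

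\begin{Theorem}\label{thCutLow}
There is a bounded Lipschitz drift $b$ for which, with $\sigma=0$, the following holds. For arbitrarily small $\varepsilon>0$ there are graphons $G,H$ with degrees at least $1/6$, and initial laws supported in a fixed ball, such that the corresponding solutions of \eqref{sysG} satisfy
\[
\|G-H\|_\square\le\varepsilon,\qquad\int_I\Wc_2^2(\mu^{G,u}_T,\mu^{H,u}_T)\dd u\ge c\,\omega(\varepsilon).
\]
\end{Theorem}

\begin{proof}
Fix an integer $k_0\ge1$ and put $a=2^{-dk_0/2}$ and $t_k=a2^{dk/2}$. Let $\Kc=\{0\}$ if $d\le3$, $\Kc=\{0,\dots,k_0\}$ if $d=4$, and $\Kc=\{k_0\}$ if $d\ge5$. Set $\varepsilon=a/\sqrt{\#\Kc}$. For a dyadic cube $Q$, let $\varphi_Q$ equal $1$ on the half of $Q$ with the smaller first coordinate, $-1$ on the other half, and $0$ outside $Q$. The functions $|Q|^{-1/2}\varphi_Q$ are orthonormal.

\emph{Step 1: The graphons.}
Split $I$ into three sets $A_1,A_2,A_3$ of measure $1/3$. By measure-preserving maps for the normalised measures, a label in $A_1$ carries a uniform point $y\in Q_0$, and a label in $A_3$ carries a pair $(k,s)$. Here $k$ is uniform in $\Kc$ and $s=(s_Q)_{Q\in\Qc_k}$ is a uniform family of signs. The initial position is $y$ on $A_1$, $-\be$ on $A_2$, and $4\be$ on $A_3$.

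Both graphons equal $1$ on $(A_1\cup A_2)^2$, $0$ on $A_3^2$, and $(1-t_k)/2$ between $(k,s)$ and $A_2$. Between $(k,s)$ and $y$ we set
\[
G=\frac{t_k}2,\qquad H=\frac{t_k}2\Big(1+\sum_{Q\in\Qc_k}s_Q\varphi_Q(y)\Big).
\]
The degrees are $1/6$ on $A_3$ and at least $2/3$ elsewhere. For $|f|\le1$ on $Q_0$, the average over $(k,s)$ of $|\int(H-G)f\dd y|$ is at most
\[
\frac1{\#\Kc}\sum_{k\in\Kc}\frac{t_k}2\Big(\sum_{Q\in\Qc_k}\langle\varphi_Q,f\rangle^2\Big)^{1/2}
=\frac a{2\,\#\Kc}\sum_{k\in\Kc}\Big(\sum_{Q\in\Qc_k}\frac{\langle\varphi_Q,f\rangle^2}{|Q|}\Big)^{1/2}\le\frac\varepsilon2,
\]
by the inequalities of Cauchy--Schwarz and Bessel. Since $G-H$ is symmetric and vanishes outside these two blocks, $\|G-H\|_\square\le\varepsilon$.

\emph{Step 2: The dynamics.}
Let $\alpha_t=t\,\mathrm{Leb}|_{Q_0}+(1-t)\delta_{-\be}$ for $t\in[0,1]$, and define
\[
\phi(\mu)=\min\Big\{1,\inf_t\Wc_2(\mu,\alpha_t)\Big\},\qquad b(x,\mu)=\min\{1,(x_1-3)_+\}\,\phi(\mu)\,\be.
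\]
Particles in $A_1\cup A_2$ do not move. Under $G$, a particle $(k,s)$ has local measure $\alpha_{t_k}$ and does not move either. Under $H$ its local measure is
\[
\beta=t_k\Big(1+\sum_Qs_Q\varphi_Q\Big)\mathrm{Leb}|_{Q_0}+(1-t_k)\delta_{-\be},
\]
and it moves at the constant speed $\phi(\beta)$. Comparing the masses at $-\be$ gives $\Wc_2^2(\beta,\alpha_t)\ge|t-t_k|$. Also, $\beta$ vanishes on one half of each cube of $\Qc_k$. So a fixed fraction of $Q_0$ lies at distance at least $2^{-k-3}$ from its support, and $\Wc_2^2(\beta,\alpha_t)\ge ct4^{-k}$. The two bounds give $\phi(\beta)^2\ge ct_k4^{-k}$.

The average of $t_k4^{-k}$ over $\Kc$ equals $\varepsilon$ if $d\le3$, $\varepsilon\sqrt{k_0+1}$ if $d=4$, and $\varepsilon^{4/d}$ if $d\ge5$. In each case it is at least $c\,\omega(\varepsilon)$.
\end{proof}

\begin{Remark}
In this example, let $G_N$ be the average of $H$ over the squares $I_i\times I_j$, and let $\zeta^i\sim N\int_{I_i}\mu_0^u\dd u$. By Theorem \ref{thLLN}(i), the particle system converges to the solution for $H$. The first two terms on the right of \eqref{quant} tend to $0$, and $\|G_N-G\|_\square\to\|H-G\|_\square$. So $\omega$ cannot be replaced in \eqref{quant} by a continuous increasing function that is $o(\omega)$ at $0$.
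\end{Remark}

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{pWell}}\label{appWell}

This is the usual fixed point argument; see \cite{Szn} and, for graphons, \cite{BCW,CDP}. The Borel maps $\mu:I\to\Pc_2(\Cc)$ with bounded second moments form a complete space for the distance $\sup_u\Wc_{2,T}$. Let $\Theta(\mu)^u$ be the law of the solution of the equation in \eqref{sysG} with the flow $[G\mu_t]^u$ frozen. By \eqref{basic}, this law is a continuous function of $(\mu_0^u,[G\mu]^u)$, so it is Borel in $u$. Its second moments are bounded because the coefficients grow linearly. By \eqref{basic} and \eqref{convex},
\[
\sup_u\Wc_{2,t}^2(\Theta(\mu)^u,\Theta(\mu')^u)\le C\int_0^t\sup_v\Wc_{2,s}^2(\mu^v,\mu'^v)\dd s.
\]
So an iterate of $\Theta$ is a contraction, and $\Theta$ has a unique fixed point. For this fixed point, Gronwall's lemma gives $\sup_u\E\|X^u\|_T^2\le C$. The coefficients of each frozen equation are therefore bounded by $C(1+|x|)$. The bound on the $q$-th moments follows from the Burkholder--Davis--Gundy inequality and Gronwall's lemma.\qed

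\subsection{Proof of Lemma \ref{lemLow}}\label{appLow}

The examples are multiscale versions of classical ones, for which see \cite{FG}. After a dilation, it suffices to construct $\mu_0$ with $q$-th moment at most $C$. Write $\beta=\sum_jp_j\delta_{\chi^j}$.

\emph{Case 1: $\theta'<\theta$, or $D$ is bounded.}
Let $m=1/(2D)$ and $\mu_0=(1-m)\delta_0+m\delta_{m^{-1/q}\be}$. With probability at least $1/2$ all samples equal $0$. In that event $\Wc_2^2(\beta,\mu_0)=m^{\theta'}\ge cR(D)$.

\emph{Case 2: $\theta'\ge\theta$ and $D$ is large.}
Let $L=1$ if $\theta'>\theta$, and $L=\lfloor(2q)^{-1}\log_2D\rfloor$ if $\theta'=\theta$. For $1\le l\le L$ put $m_l=2^{-ql}/L$. For large $D$ we have $1/D\le m_l\le1/4$, and
\[
S:=D^{-\theta}\sum_{l=1}^L4^lm_l^{1-\theta}\ge cR(D).
\]
We place mass $m_l$ at distance of order $2^l$ from the origin, and the remaining mass at the origin. The $q$-th moment is then at most $C$. We shall find a random variable $Z\ge0$ such that
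\[
\Wc_2^2(\beta,\mu_0)\ge Z,\qquad\E Z\ge cS,\qquad\E Z^2\le CS^2.
\]
This suffices, because H\"older's inequality gives $\E\sqrt Z\ge(\E Z)^{3/2}(\E Z^2)^{-1/2}\ge c\sqrt S$.

If $d\le4$, put the mass $m_l$ at the point $2^l\be$. Distinct atoms $x,y$ of $\mu_0$ satisfy $|x-y|^2\ge(|x|^2+|y|^2)/8$. So, with $\tau_l=\beta(\{2^l\be\})-m_l$,
\[
\Wc_2^2(\beta,\mu_0)\ge Z:=\frac18\sum_l4^l|\tau_l|.
\]
Since $1/D\le\sum_jp_j^2\le\Lambda/D$ and $Dm_l\ge1$,
\[
\frac{m_l}{2D}\le\E\tau_l^2\le\frac{\Lambda m_l}D,\qquad
\E\tau_l^4\le m_l\sum_jp_j^4+3(\E\tau_l^2)^2\le4\Lambda^3\Big(\frac{m_l}D\Big)^2.
\]
By H\"older's inequality, $\E|\tau_l|\ge c\sqrt{m_l/D}$. The two bounds on $Z$ follow, the second by Minkowski's inequality.

If $d\ge5$, spread the mass $m_l$ uniformly over the cube $E_l=2^l([1,\frac32]\times[0,\frac12]^{d-1})$. This cube is at distance at least $2^{l-2}$ from the rest of the support. Let $r_l=2^{l-3}(Dm_l)^{-1/d}$. A ball of radius $r_l$ centred in $E_l$ has $\mu_0$-mass at most $1/(2D)$, so it contains no sample with probability at least $1/2$. Therefore
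\[
\Wc_2^2(\beta,\mu_0)\ge Z:=\sum_lr_l^2\,\mu_0\big(\{y\in E_l:\min_j|y-\chi^j|>r_l\}\big),
\]
where $Z\le\sum_lr_l^2m_l=S/64$ and $\E Z\ge S/128$.\qed

\end{document}
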